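# Regular non-extremal black holes on Eguchi-Hanson space in Einstein-Maxwell theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct static black holes of Einstein-Maxwell theory on the product of $\mathbb R^{D-5}$ and Eguchi-Hanson space, in every dimension $D\ge 8$. They carry any charge $|Q|<M$, including zero, and are analytic on and outside the horizon. The horizon is either an $S^2\times S^{D-4}$ wrapped on the bolt, or any number of spheres $S^{D-2}$ in equilibrium. Solutions of Majumdar-Papapetrou type arise as an extremal limit. The black holes make the size of the bolt vary in space, and we show that $D-7$ is the threshold for the decay exponent of this variation. In six and seven dimensions there are no such black holes with a spin exterior and a common horizon potential.

## 1 Introduction

In an asymptotically flat spacetime of any dimension, a static non-extremal black hole of Einstein-Maxwell theory is spherically symmetric [1, 2]. Other horizon topologies, and equilibria of several such black holes, need a different background. Examples are known on Kaluza-Klein bubbles [3] and in periodic spacetimes [4].

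Eguchi-Hanson space $X$ is a natural background for this purpose. In five dimensions it carries extremal charged black holes [5] and a rotating vacuum black hole [6]. Chen and Teo [6] report that they could not find a static vacuum one. In dimensions $D\ge6$, Ghezelbash and Kumar [7] constructed solutions

$$ds^2=-H^{-2}dt^2+H^{2/(D-3)}(dx^2+g_X),\qquad A_t=\sqrt{\tfrac{D-2}{D-3}}\,H^{-1},\tag{1.1}$$

with $x\in\mathbb R^{D-5}$ and $H$ an integral of Heun and Bessel functions. Related work treats the Taub-NUT, Nutku and Bianchi IX geometries and adds a dilaton [8]. These solutions are of extremal type, and no regular horizon is exhibited in [7]. Even on a flat base, multi-centre solutions of this type with $D\geq6$ can have curvature singularities at their horizons [9].

In this article we remove the extremality condition and obtain regular horizons. For $D\geq8$ we prove that this background carries static black holes with any $|Q|<M$ and with analytic, non-degenerate horizons (Theorem 1). One family has the full symmetry of [7] and horizon $S^2\times S^{D-4}$. The others have arbitrarily many spherical horizons and no struts. We also prove that the dimension bound and the falloff of these solutions are sharp (Theorem 2). To our knowledge these are the first regular non-extremal black holes on this background. They are exact solutions given by a convergent iteration, not in closed form.

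That a thin black brane on a minimal surface is in equilibrium at leading order is a prediction of the blackfold approach [10]. Our gluing scheme follows those for Einstein metrics [11, 12]. The weights and the Liouville argument on $\mathbb R^k\times X$ are modelled on [13, 14]. Appendix B proves a version of Kodama's perturbative uniqueness theorem [15] in the form we need. The non-existence proof adapts the doubling of [1, 2], Witten's argument [16], and the expression of mass through the Einstein tensor [17]. The main new issue is a massless mode, the size of the bolt, which has to be treated nonlinearly.

Section 2 collects the geometry of the background. In section 3 we construct the black holes and take their extremal limit. Section 4 excludes faster falloff, and with it the dimensions six and seven. Section 5 contains concluding remarks, and two appendices solve the linearized equations.

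## 2 The geometry of the Eguchi-Hanson background

We set the Eguchi-Hanson parameter to $a=1$. The metric [18] on $X=T^*S^2$ is $g_X=g_V+g_H$, where

$$g_V=\frac{dr^2}{1-r^{-4}}+\frac{r^2-r^{-2}}4\,\sigma_3^2,\qquad g_H=\frac{r^2}4(\sigma_1^2+\sigma_2^2),\qquad r\ge1,\tag{2.1}$$

and $d\sigma_3=\sigma_1\wedge\sigma_2$ cyclically. The group $U(2)$ acts by isometries, and through $SO(3)$ on the bolt $r=1$. Its centre $U(1)$ fixes the bolt and rotates the normal planes. The curvature is $O(r^{-6})$ and is non-zero on the bolt. Since $-\Delta r^{-1}=r^{-3}+3r^{-7}$, compactly supported functions satisfy

$$\int_Xr^{-2}f^2\le\int_X|\nabla f|^2 .\tag{2.2}$$

The Eguchi-Hanson metric with $a^4=1+s$ and radial coordinate $(r^4+s)^{1/4}$ is

$$g_s=\lambda^{-1}g_V+\lambda\, g_H,\qquad \lambda=\sqrt{1+s/r^4},\qquad e:=\partial_sg_s|_{s=0}=\frac{g_H-g_V}{2r^4}.\tag{2.3}$$

The tensor $e$ is traceless and divergence-free. By scaling, $\partial_sg_s$ has the same properties with respect to $g_s$. In the diagonal orthonormal coframe $E^0,\dots,E^3$ of any $g_s$, the parallel Kähler forms are $\omega_i=E^0\wedge E^i+\frac12\epsilon_{ijk}E^j\wedge E^k$.

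Put $P=\nabla^*\nabla-2\mathring R$, where $\mathring R$ is the action of the curvature on symmetric tensors, and $\beta w=-\operatorname{div}w+\frac12d\operatorname{tr}w$. Then

$$2\,D\mathrm{Ric}_g(w)=Pw+\mathrm{Ric}\circ w+w\circ\mathrm{Ric}-\mathcal L_{\beta w}g .\tag{2.4}$$

On $X$ we also let $P_X$ act on functions and one-forms, as $\nabla^*\nabla$. A traceless symmetric tensor is a sum $\sum\omega_i\circ\alpha_i$ with anti-self-dual $\alpha_i$, and $P_X$ acts on each $\alpha_i$ as the Hodge Laplacian [12]. Hence $P_X\ge0$.

Suppose that $P_Xv=0$ and $v\to0$ at infinity. Comparison with $r^{-3/2}$ gives $v=O(r^{-3/2})$. Integration by parts then shows that only the traceless part survives and that the $\alpha_i$ are closed. By the refined Kato inequality [19], $|\alpha_i|^{1/2}$ is a subsolution of $-\Delta-Cr^{-6}$, so the same comparison gives $\alpha_i=O(r^{-3})$. The $L^2$ harmonic two-forms on $X$ are the multiples of $r^{-4}(E^0\wedge E^3-E^1\wedge E^2)$ [20]. The centre $U(1)$ fixes this form and $\omega_3$, and rotates $\omega_1,\omega_2$. Therefore

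$$P_Xv=0,\quad v\to0,\quad v\ \text{is }U(1)\text{-invariant}\quad\Longrightarrow\quad v\in\mathbb R\,e.\tag{2.5}$$

Throughout we write $k=D-5$, $n=D-1$, $B=\mathbb R^k\times X$, $b=dx^2+g_X$ and $\rho^2=|x|^2+r^2$. For a small function $\Phi$ on $B$, let

$$b_\Phi=dx^2+g_{s=\Phi}.\tag{2.6}$$

This metric is Ricci-flat for constant $\Phi$, so every term of its Ricci tensor contains a derivative of $\Phi$. The only term linear in $\partial_x\Phi$ is the mixed component $\frac12\partial_x\Phi\,(\operatorname{div}-d\operatorname{tr})\partial_sg_s$, which vanishes. Thus

$$\mathrm{Ric}(b_\Phi)=r^{-4}*\nabla^2\Phi+r^{-8}*\nabla\Phi*\nabla\Phi+r^{-5}*\nabla_X\Phi .\tag{2.7}$$

Here $r^{-j}*$ denotes contraction with a tensor of size $O(r^{-j})$ that depends smoothly on $\Phi$ and gains a factor $r^{-1}$ with each derivative.

## 3 Non-extremal solutions in $D\ge8$ Einstein-Maxwell theory

### The ansatz

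We use the Lagrangian $R-\frac12F_{\mu\nu}F^{\mu\nu}$, which matches (1.1), and consider static fields

$$ds^2=-V^2dt^2+\tilde h,\qquad A_t=\sqrt{\tfrac{D-2}{D-3}}\;\psi\tag{3.1}$$

on $\mathbb R\times\Sigma$. We call a solution a *regular static black hole* if the following hold.

- $\Sigma$ is connected, its boundary (the horizon) is compact and non-empty, and $V>0$ in the interior.
- The fields extend smoothly to the double of $\Sigma$, with $V$ odd and $\tilde h,\psi$ even.
- On the horizon, $dV\neq0$ and $\psi$ is locally constant.

We say it has *falloff* $\eta>0$ if the complement of a compact set is identified with $\{\rho>R_0\}\subset B$, and there $\tilde h=b_\Phi+v$ with

$$|\nabla^jv|+|\nabla^j(V-1)|+|\nabla^j\psi|\le C\rho^{-2-\eta}r^{-j},\qquad j=0,1,2,\tag{3.2}$$

$$|\Phi|+\rho|\nabla\Phi|+\rho^2|\nabla^2\Phi|+\rho^2r^{-1}|\nabla_X\Phi|\le C\rho^{-\eta}.\tag{3.3}$$

In terms of $\hat h=V^{2/(n-2)}\tilde h$, the field equations say that $(V,\psi)$ is a harmonic map into the metric $V^{-2}(dV^2-d\psi^2)$, and that $\mathrm{Ric}(\hat h)$ is $\frac{n-1}{n-2}$ times the pull-back of this metric. For a constant $|q|<1$ we take the Harrison form [21]

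$$V=\frac NH,\qquad \tilde h=H^{2/(D-3)}h,\qquad H=\frac{1-q^2N^2}{1-q^2},\qquad \psi=\frac{q(1-N^2)}{1-q^2N^2}.\tag{3.4}$$

The map $(V,\psi)$ then runs along a geodesic with arclength $\log N$, and $\hat h=N^{2/(n-2)}h$. So the equations reduce to

$$N\,\mathrm{Ric}(h)=\nabla^2N,\qquad\Delta N=0,\tag{3.5}$$

which state that $g=N^2d\tau^2+h$ is Ricci-flat. We look for such a $g$, smooth where the $\tau$-circle shrinks to zero.

### The approximate solution

Let $k\ge3$, and fix $\gamma=\eta+2$ with $k-\frac12\le\gamma<k$. Smaller values of $\eta$ then follow. Take a subgroup $\Gamma\subset SO(3)$ and an orbit $S$ of $\Gamma$ on the bolt at $x=0$, of one of two types:

- (a) $\Gamma=SO(3)$, and $S$ is the whole bolt;
- (b) $\Gamma$ is finite, and the points of $S$ have non-trivial stabilizers.

Type (b) includes a single point, and the vertices of a regular $L$-gon on the equator for every $L\ge2$.

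Let $G$ be the product of $O(k)$ with the preimage of $\Gamma$ in $U(2)$. Let $m$ be the codimension of $S$ in $B$, so $m=n-2$ or $m=n$, and $m\geq5$. The stabilizer $K\subset G$ of a point $p\in S$ fixes no non-zero vector of the normal space $\mathbb R^m$. All tensors in this section are invariant under $G$ and under the group $O(2)$ of translations and reflections of $\tau$.

Let $d$ be the distance from $S$, and fix a thin tube $d<d_0$. We identify the normal fibre over $p$ with a ball in $\mathbb R^m\ni y$, so that $d=|y|$. On it we place the Riemannian Schwarzschild-Tangherlini space $\mathcal T_\epsilon$,

$$g_T=\Big(\frac{1-u}{1+u}\Big)^2d\tau^2+(1+u)^{4/(m-2)}dy^2,\qquad u=(\epsilon/|y|)^{m-2},\qquad|y|\ge\epsilon .\tag{3.6}$$

The period of $\tau$ is chosen to make $g_T$ smooth. Transporting this fibre by $G$ defines a manifold $M_\epsilon$, which equals $S^1\times B$ outside the tube.

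In case (a), let $z\in T_pS$ range over a $K$-invariant complement of the Lie algebra of $K$. In the chart $(z,y)\mapsto\exp(z)\cdot y$, an invariant tensor differs from the $z$-independent extension of its values at $z=0$ by a relative error $O(|z|)$. On balls of radius $cd$, with derivatives scaled by $d$, we may therefore treat invariant tensors as independent of $z$, up to relative errors $O(d)$. In case (b) there is no $z$. In both cases $b=dz^2+dy^2+O(d)$.

Let $g_{\rm mod}$ be the invariant metric determined by $dz^2+g_T$. Let $\chi$ be a cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. With $d_\epsilon=\epsilon^{(m-2)/(m-1)}$ we set

$$g_\epsilon=\chi(d/d_\epsilon)\,g_{\rm mod}+\big(1-\chi(d/d_\epsilon)\big)(d\tau^2+b).\tag{3.7}$$

Since $(\epsilon/d_\epsilon)^{m-2}=d_\epsilon$, we have, with all scaled derivatives,

$$g_\epsilon-(dz^2+g_T)=O(d)\ \text{ in the tube},\qquad g_\epsilon-(d\tau^2+b)=O\big((\epsilon/d)^{m-2}\big)\ \text{ for }d\ge2\epsilon.\tag{3.8}$$

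In particular $\mathrm{Ric}(g_\epsilon)$ is $O(d^{-1})$ and is supported in $d\le2d_\epsilon$.

Choose positive functions $\ell$ and $W$ equal to $d$ and $d^{3-m}$ in the tube, and comparable to $r$ and $\rho^{-\gamma}r^{-1}$ outside it. We use scaled Hölder norms on balls of radius $c\ell$, unwrapping the $\tau$-circle where it is short. Let $\mathcal Y$ be the space of tensors bounded by a multiple of $W\ell^{-2}$ in $C^{0,1/2}$. Let $\mathcal X$ be the space of pairs $U=(\Phi,v)$ in which $v$ is bounded by a multiple of $W$ in $C^{2,1/2}$, and $\Phi=\Phi(\rho)$ vanishes for $\rho\le2$ and has finite norm

$$\sup_\rho\big(\rho^{\gamma-2}|\Phi|+\rho^{\gamma-1}|\Phi'|+\rho^\gamma\|\Phi''\|_{C^{1/2}[\rho,\rho+1]}\big).$$

For such $\Phi$, the quantities $|\nabla^2\Phi|$, $|\nabla\Phi|^2$ and $r^{-1}|\nabla_X\Phi|$ are all $O(\rho^{-\gamma})$. Measuring the Hölder norm of $\Phi''$ on the scale $r$ costs a factor $r^{1/2}$. This is harmless, because $\Phi''$ always comes with a factor $r^{-4}$, while $\mathcal Y$ requires only $r^{-3}$.

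In these norms,

$$\|\mathrm{Ric}(g_\epsilon)\|_{\mathcal Y}\le Cd_\epsilon^{\,m-2},\qquad d_\epsilon^{\,m-2}\sup W\le C\epsilon^{1/(m-1)}.\tag{3.9}$$

Here and below, constants do not depend on $\epsilon$.

### The exact solution

For $U=(\Phi,v)$ put

$$g=g_\epsilon+(b_\Phi-b)+v,\qquad\xi=\beta_{g_\epsilon}(\Phi e+v),\qquad\mathcal F(U)=2\,\mathrm{Ric}(g)+\mathcal L_\xi g.\tag{3.10}$$

We first solve $\mathcal F(U)=0$. By (2.4), $D\mathcal F(0)U=P_{g_\epsilon}(\Phi e+v)$, up to an operator of norm $O(d_\epsilon)$. The appendices prove two linear statements.

**(A)** On $S^1\times(B\setminus S)$ with metric $d\tau^2+b$, there is a bounded linear map $f\mapsto(\Phi,v)$ from $\mathcal Y$ to $\mathcal X$ such that $P(\Phi e+v)=f$.

**(B)** On $T_pS\times\mathcal T_\epsilon$, consider $z$-independent tensors invariant under $K\times O(2)$. Then $P$ is an isomorphism from $C^{2,1/2}$ with weight $|y|^{3-m}$ onto $C^{0,1/2}$ with weight $|y|^{1-m}$. By scaling, the bounds do not depend on $\epsilon$.

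Given $f\in\mathcal Y$ on $M_\epsilon$, apply (B) to $\chi(d/\sqrt\epsilon)f$ and (A) to the remainder. Cut off the first solution between $d=\epsilon^{1/3}$ and $d=\epsilon^{1/4}$. Cut off the second, towards $S$, between $d=\epsilon^{2/3}$ and $d=\epsilon^{3/4}$. We use cutoffs that are smooth functions of $\log d/\log\epsilon$, so their scaled derivatives are $O(1/|\log\epsilon|)$. By (3.8), the sum solves $D\mathcal F(0)U=f$ up to an error of norm at most $C\|f\|/|\log\epsilon|$. A Neumann series then gives a uniformly bounded right inverse $\mathcal Q$ of $D\mathcal F(0)$.

Next we claim that on the ball $\|U\|\le c\,\epsilon^{m-3}$ the map $\mathcal F:\mathcal X\to\mathcal Y$ is smooth, with $\|D^2\mathcal F\|\le C\epsilon^{3-m}$.

- Where $\rho\le2$ we have $\Phi=0$. The claim follows from the form of the Ricci operator and from $W\le C\epsilon^{3-m}$.
- Where $\rho\ge2$, equation (2.7) controls $\mathrm{Ric}(b_\Phi)$. Every term of $\mathrm{Ric}(b_\Phi+v)-\mathrm{Ric}(b_\Phi)$ contains one of $r^{-2}v$, $r^{-1}\nabla v$, $\nabla^2v$, with a bounded coefficient.
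- Finally, $\beta(\Phi e)=-e(\nabla_X\Phi,\cdot)$ is $O(\rho^{-\gamma}r^{-3})$, and its derivative is $O(\rho^{-\gamma}r^{-4})$.

Using $b_\Phi$ rather than $b+\Phi e$ is essential here. It removes the terms quadratic in undifferentiated $\Phi$, which decay too slowly when $k=3,4$.

By (3.9), for small $\epsilon$ the map $f\mapsto f-\mathcal F(\mathcal Qf)$ is a contraction of a ball of radius $Cd_\epsilon^{m-2}$ in $\mathcal Y$. Its fixed point gives

$$\mathcal F(U)=0,\qquad\|U\|_{\mathcal X}\le Cd_\epsilon^{\,m-2},\qquad |g-g_\epsilon|+\ell^2|\mathrm{Ric}(g)|\le C\epsilon^{1/(m-1)}.\tag{3.11}$$

It remains to show that $\xi=0$. The Bianchi identity, which holds weakly for $C^2$ metrics, gives $\nabla^*\nabla\xi=\mathrm{Ric}(\xi)$. We also have the uniform Hardy inequality

$$\int_{M_\epsilon}\ell^{-2}f^2\le C\int_{M_\epsilon}|\nabla f|^2\tag{3.12}$$

for compactly supported invariant functions. For functions supported in the tube, it follows from the supersolution (B.1). On the fixed region $d\ge d_0/2$, with no condition at the inner boundary, it follows from (2.2) and the Poincaré inequality on a compact set. A cutoff joins the two.

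Since $\xi=O(\rho^{-\gamma}r^{-2})$ and $2\gamma>k$, we may integrate by parts:

$$\int|\nabla\xi|^2=\int\mathrm{Ric}(\xi,\xi)\le C\epsilon^{1/(m-1)}\int|\nabla\xi|^2 .$$

Hence $\xi=0$ and $\mathrm{Ric}(g)=0$.

The metric $g$ is analytic in harmonic coordinates [22]. By $O(2)$-invariance it has the form $N^2d\tau^2+h$, and the fixed set of $\tau\mapsto-\tau$ is the smooth double of $\Sigma$. Continuing $\tau\to it$ in polar normal coordinates about $N=0$ gives an analytic spacetime with a bifurcate Killing horizon. The maximum principle gives $0\le N<1$. So $H$ and $\psi$ in (3.4) are analytic functions of $N^2$, with $H\geq1$ and $\psi-q=O(N^2)$, and the charged solution is regular too.

The horizon is diffeomorphic to the unit normal bundle of $S$. In case (a), the normal bundle is a spin bundle of rank at least three over $S^2$, and so is trivial.

We define the Komar mass $M$ and the charge $Q$ as the fluxes of $\nabla V$ and $-V^{-1}\nabla\psi$ through the level sets of $N$ at infinity. They equal $(1+q^2)/(1-q^2)$ and $2q/(1-q^2)$ times the flux of $\nabla N$. We have proved the following.

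**Theorem 1.** *Let $D\ge8$ and $0<\eta<D-7$, and let $S$ be of type (a) or (b). For all sufficiently small $\epsilon$ and all $|q|<1$, there is a $G$-invariant regular static black hole of the form (3.4) with falloff $\eta$. It is analytic on and outside its non-degenerate horizon, and $Q/M=2q/(1+q^2)$. In case (a) the horizon is $S^2\times S^{D-4}$. In case (b) it consists of one $S^{D-2}$ for each point of $S$, so any number of components occurs.*

### The extremal limit

Let $\mathcal G_S$ be the integral over $S$ of the Green's function of $B$, normalized so that $\mathcal G_S\sim d^{2-m}$ near $S$. As $\epsilon\to0$, (3.11) gives $h\to b$ and $N\to1$ locally in $C^2$ on $B\setminus S$.

The function $w_\epsilon=\epsilon^{2-m}(1-N)$ is positive and harmonic. The flux of $\nabla N$ is the surface gravity times the horizon area. By (3.6) and (3.11), the flux of $w_\epsilon$ therefore converges to that of $2\mathcal G_S$. The coarea formula gives $\int|\nabla\min(w_\epsilon,t)|^2\le Ct$ for every $t>0$, and hence

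$$\int_{d\ge d_0/2}r^{-2}\min(w_\epsilon,t)^2\le Ct .$$

By Harnack's inequality, $w_\epsilon$ is locally bounded on $B\setminus S$. Any subsequential limit is non-negative, harmonic and $G$-invariant. By the Riesz decomposition it equals $2\mathcal G_S$ plus a non-negative harmonic function on $B$. The latter is constant because $B$ is complete and Ricci-flat [23], and the integral bound forces it to be zero.

So if $\epsilon\to0$ and $q\to1$ with $4\epsilon^{m-2}/(1-q^2)\to\mu$, our solutions converge locally on $B\setminus S$ to (1.1), up to the sign and gauge of $A$, with

$$H=1+\mu\,\mathcal G_S.\tag{3.13}$$

In case (a), $H$ depends only on $r$ and $|x|$, as in [7]. It is determined here by its source on the bolt, whereas [7] fixes $H$ through the limit $a\to0$. In case (b), the sources are points.

## 4 Faster falloff, and the solutions in six and seven dimensions

Now let $k\ge1$, and assume no symmetry. Suppose that a regular static black hole has falloff $\eta>\max(0,k-2)$, that $\Sigma$ is spin, and that $\psi$ takes the same value $q$ on all horizon components. We derive a contradiction.

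### Reduction to vacuum

The functions $\psi$ and $V^2-\psi^2-1$ both satisfy $\operatorname{div}(V^{-1}\nabla f)=0$ and vanish at infinity. If $q=0$, the maximum principle gives $\psi=0$. Otherwise it gives $V^2=(\psi-q)(\psi-1/q)$. Since $\psi$ takes every value between $0$ and $q$, we have $|q|\le1$. Equality is impossible, because $\psi-q=O(V^2)$ at the horizon. So the solution has the form (3.4), with $H=(1-q\psi)^{-1}$, and $(h,N)$ is a regular vacuum black hole with the same falloff.

On the double $\hat\Sigma$ we have $|N|<1$. Let $E_\pm$ be the ends on which $N\to\pm1$, and put $h_\pm=\big(\frac{1\pm N}2\big)^{4/(n-2)}h$. The conformal change formula and (3.5) show that $h_\pm$ are scalar-flat and that

$$(1\pm N)^2\,\mathrm{Ric}(h_\pm)=(1-N^2)\mathrm{Ric}(h)+\tfrac2{n-2}\big(n\,dN\otimes dN-|dN|^2h\big).\tag{4.1}$$

On $E_+$ we can write $h_+=b_\Phi+v$ with the bounds (3.2) and (3.3). Equations (3.5) and (4.1) give the improved bound $\mathrm{Ric}(h_+)=O(\rho^{-4-2\eta}r^{-2})$.

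### The mass of $h_+$ vanishes

Put $\chi_R=\chi(\rho/R)$ and $h_R=b_{\chi_R\Phi}+\chi_Rv$. This metric equals $h_+$ for $\rho\le R$ and $b$ for $\rho\ge2R$. On the annulus $A_R$ between them, (2.7) gives $\mathrm{Ric}(h_R)=O(R^{-2-\eta}r^{-2})$. The vector field $Z=\frac12\nabla^b\rho^2$ satisfies

$$\mathcal L_Zh_R=2h_R+O(r^{-4}+R^{-1-\eta}r^{-1}).$$

The Einstein tensor $\mathcal E$ of $h_R$ is divergence-free. Since $\int_{A_R}r^{-6}=O(R^k)$ and $\int_{A_R}r^{-3}=O(R^{k+1})$, we get

$$\oint_{\partial A_R}\mathcal E(Z,\nu)=\frac12\int_{A_R}\langle\mathcal E,\mathcal L_Zh_R\rangle=\Big(1-\frac n2\Big)\int_{A_R}\mathrm{Scal}(h_R)+O(R^{k-2-\eta}).\tag{4.2}$$

The outer boundary contributes nothing, and the inner one contributes $O(R^{k-2-2\eta})$. Hence $\int_{A_R}\mathrm{Scal}(h_R)\to0$.

The end $E_+$ retracts onto an $S^{k+1}$-bundle over $S^2$. It is simply connected, so its spin structure is that of $B$. We transport a unit parallel spinor of $b$ first to $b_\Phi$ and then to $b_\Phi+v$, each time by the positive square root of the ratio of the metrics. The first map carries the forms $\omega_i$ of $g_X$ to those of $g_s$, so the spinor stays parallel when $\Phi$ is constant. The result $\zeta_0$ therefore satisfies

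$$|\nabla\zeta_0|\le C(\rho^{-1-\eta}r^{-4}+\rho^{-2-\eta}r^{-1}),$$

which is square integrable because $2\eta>k-2$. We cut $\zeta_0$ off so that it vanishes outside $E_+$.

The same construction for $h_R$ gives a spinor with the same bound, parallel for $\rho\ge2R$. Apply the Lichnerowicz formula for $h_R$, which has no boundary term, and let $R\to\infty$. With $\mathcal D$ the Dirac operator of $h_+$, we obtain

$$\int_{\hat\Sigma}|\mathcal D(\zeta_0+\phi)|^2=\int_{\hat\Sigma}|\nabla(\zeta_0+\phi)|^2\tag{4.3}$$

for every compactly supported spinor $\phi$.

### The metric $h_+$ has a parallel spinor

We first show that $h_+$ has no non-zero $L^2$ harmonic spinor $\zeta$. The refined Kato inequality $|\nabla|\zeta||^2\le\frac{n-1}n|\nabla\zeta|^2$ [19] makes $|\zeta|^{(n-2)/(n-1)}$ subharmonic for $h_+$. So $F=\frac{1+N}2|\zeta|^{(n-2)/(n-1)}$ is subharmonic for $h$. With $p=\frac{2(n-1)}{n-2}$, the $L^2$ condition reads

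$$\int F^p(1+N)^{2/(n-2)}\,d\mathrm{vol}_h<\infty .$$

On either end, (2.3), (3.2) and (3.3) give $\Delta_h\rho^{-j}=j(j+2-n)\rho^{-j-2}+O(\rho^{-j-2-\min(\eta,1)})$. Thus $\rho^{2-n}+\rho^{2-n-\alpha}$ is subharmonic for small $\alpha>0$ and large $\rho$. It follows that $1+N\ge c\rho^{2-n}$ on both ends, so $\int\rho^{-2}F^p<\infty$. Caccioppoli's inequality gives

$$\int\chi_R^2|\nabla F^{p/2}|^2\le C\int|\nabla\chi_R|^2F^p\to0 .$$

Hence $F$ is constant, and the integrability forces $F=0$.

It follows that the spinors $\mathcal D\phi$ are dense in $L^2$. By (4.3) there is a sequence with $\|\nabla(\zeta_0+\phi_j)\|_{L^2}\to0$. Hardy's inequality bounds $r^{-1}\phi_j$ in $L^2(E_+)$, while $r^{-1}\zeta_0\notin L^2(E_+)$. So a subsequence of $\zeta_0+\phi_j$ converges locally to a non-zero parallel spinor. Therefore $\mathrm{Ric}(h_+)=0$, and (4.1) gives $\mathrm{Ric}(h_-)=0$.

Write $h_-=\varpi^{-2}h_+$. The function $\varpi:\hat\Sigma\to(0,\infty)$ is proper and tends to infinity on $E_+$. Since both metrics are Ricci-flat, $\nabla^2\varpi=c\,h_+$ and $|\nabla\varpi|^2=2c\varpi$ for a constant $c>0$. The flow of $\nabla\varpi$ consists of homotheties, so $\varpi|\mathrm{Rm}(h_+)|$ is constant along it and hence bounded. The curvature therefore tends to zero on $E_+$. But along $r=1$, $|x|\to\infty$, it tends to the non-zero curvature of the bolt. This contradiction proves the following.

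**Theorem 2.** *Let $D\ge6$. There is no regular static black hole with falloff $\eta>\max(0,D-7)$ whose exterior is spin and whose horizon components have a common electric potential. In particular, for $D=6$ and $D=7$ there is none with any falloff $\eta>0$.*

The condition on the potential is automatic for a connected horizon and in vacuum. The solutions of Theorem 1 satisfy both side conditions.

## 5 Concluding remarks

For $D\ge8$, the background used in [7] supports regular static black holes of every subextremal charge-to-mass ratio. These include a wrapped horizon $S^2\times S^{D-4}$ and strut-free vacuum equilibria of any number of spherical black holes. The ansatz (1.1) describes their extremal limit.

The threshold $\eta=D-7$ has a simple interpretation. The size of the bolt is a massless scalar on $\mathbb R^{D-5}$, and a non-extremal horizon acts as a source for it. Its Coulomb field behaves as $|x|^{7-D}$, and decays only when $D\ge8$.

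Our existence result covers horizons that are thin compared with the bolt. We have not treated large horizons, the endpoint $\eta=D-7$, dynamical stability, or a cosmological constant.

## Appendix A. The linearized equations on the background

We prove statement (A). On $\tau$-independent tensors, $P=-\Delta_x+P_X$. Define

$$\Pi v(x)=\int_X\langle v,e\rangle\Big/\int_X|e|^2 .$$

Since $P_Xe=0$, we have $\Pi P=-\Delta_x\Pi$. Each of the following steps is linear in $f$, and we normalize $\|f\|_{\mathcal Y}=1$.

**The singularity at $S$.** For small $d_0$ and $j=m-3$ or $j=m-\frac52$, we have $(-\Delta-2|\mathring R|)d^{-j}\ge c\,d^{-j-2}$ in the tube. By Kato's inequality and the maximum principle, the Dirichlet problem $Pv_1=f$ on $d'<d<d_0$ has a unique solution, with $|v_1|\le Cd^{3-m}$. These solutions converge as $d'\to0$, the second barrier making the limit unique. After subtracting $P(\chi(4d/d_0)v_1)$ from $f$, we may assume that $f$ is Hölder continuous on all of $B$, with weight $\rho^{-\gamma}r^{-3}$.

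**The zero mode.** The function $\Pi f$ is radial and is $O((1+|x|)^{-\gamma})$ in $C^{0,1/2}$ on unit balls. The decaying solution of $-\Delta_x\varphi=\Pi f$ is given by

$$\varphi'(t)=-t^{1-k}\int_0^ts^{k-1}\,\Pi f(s)\,ds .$$

Because $2<\gamma<k$, it satisfies $\varphi^{(j)}=O(t^{2-\gamma-j})$ for $j\le2$. This is the step that requires $k\ge3$.

Put $\Phi(\rho)=(1-\chi(\rho/2))\varphi(\rho)$. For $|x|\ge4$ we have $|\varphi(\rho)-\varphi(|x|)|\le Cr^2|x|^{-\gamma}$, and $r^2|e|^2$ is integrable on $X$. So $\varphi_1=\varphi-\Pi(\Phi e)$ is $O((1+|x|)^{-\gamma})$. Its second derivatives obey the same bound term by term, and hence so does its $C^{2,1/2}$ norm on unit balls.

Let $e_c$ be $e$ times a compactly supported function of $r$, normalized so that $\Pi e_c=1$. Then $(\Phi,\varphi_1e_c)$ is bounded in $\mathcal X$, and $\Pi P(\Phi e+\varphi_1e_c)=\Pi f$. Moreover

$$P(\Phi e)=-(\Delta\Phi)e-2\nabla_{\nabla_X\Phi}e$$

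is bounded in $\mathcal Y$. Subtracting, we may assume that $\Pi f=0$.

**Existence.** Consider the quadratic form of $P_X$ on the $U(1)$-invariant tensors with $\nabla v$ and $r^{-1}v$ in $L^2(X)$. It is non-negative, and it is a compact perturbation of $\int|\nabla v|^2$. Its null vectors decay by elliptic estimates, so by (2.5) they are multiples of $e$. The functional $\Pi$ is continuous on this space because $re\in L^2(X)$. Hence the form is coercive on $\ker\Pi$.

The form of $P$ on $B$ is therefore coercive on $\{\Pi v=0\}$. Since $2\gamma>k$, we have $rf\in L^2(B)$, and the Lax-Milgram theorem gives a solution $v$ in that subspace. The weak equation also holds against test tensors $\phi(x)e$, for which both sides vanish. So $Pv=f$. Elliptic estimates on balls of radius $cr$, together with $r^{-1}v\in L^2$, show that $v\to0$ at infinity.

**The weighted estimate.** The flat Laplacian on $\mathbb R^k\times\mathbb R^4$ gives

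$$\Delta(\rho^{-\gamma}r^{-1})=\gamma(\gamma-k)\rho^{-\gamma-2}r^{-1}-\rho^{-\gamma}r^{-3}.$$

The Eguchi-Hanson corrections are $O(r^{-6})$ times $\rho^{-\gamma}r^{-1}$. Put $W_\theta=(\rho^{-\gamma}+\theta)r^{-1}$ for $0<\theta\le1$. For $r\geq r_0$, with $r_0$ large and independent of $\theta$,

$$(-\Delta-2|\mathring R|)W_\theta\ge\tfrac12r^{-2}W_\theta,\qquad(-\Delta-2|\mathring R|)(1+r^{-1})>0 .$$

The second inequality lets us apply the maximum principle to functions tending to zero. Thus

$$\sup\frac{|v|}{W_\theta}\le\sup_{r\le r_0}\frac{|v|}{W_\theta}+2\sup\frac{r^2|f|}{W_\theta}<\infty.\tag{A.1}$$

We claim that $\sup|v|/W_\theta\le C\sup r^2|f|/W_\theta$, uniformly in $\theta$. If not, there are $v_j,f_j,\theta_j$ for which the left side equals 1 and $\sup r^2|f_j|/W_{\theta_j}\to0$. By (A.1), $|v_j|\ge\frac12W_{\theta_j}$ at some point with $r\le r_0$ and $x=x_j$. Translate $x_j$ to the origin and divide by $(1+|x_j|)^{-\gamma}+\theta_j$. A subsequence converges locally to a non-zero $U(1)$-invariant tensor $v_\infty$ with

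$$Pv_\infty=0,\qquad|v_\infty|\le Cr^{-1},\qquad\Pi v_\infty=0 .$$

Interior estimates give $\partial_x^2v_\infty=O(r^{-3})$, and likewise for its derivatives. So $Y=\partial_x^2v_\infty$ is a bounded function of $x$ with values in the $L^2$ domain of $P_X$. Its Fourier transform in $x$, with dual variable $\omega$, satisfies $(|\omega|^2+P_X)\hat Y=0$. Since $P_X\geq0$, it is supported at $\omega=0$. Thus $v_\infty$ is polynomial in $x$, and being bounded it is independent of $x$. Now (2.5) and $\Pi v_\infty=0$ give $v_\infty=0$, a contradiction.

Letting $\theta\to0$ gives $|v|\le C\rho^{-\gamma}r^{-1}$. The Schauder estimates complete the proof of (A).

## Appendix B. The linearized equations on the Schwarzschild-Tangherlini space

We prove statement (B), with $\epsilon=1$. The area radius $R$ of $\mathcal T=\mathcal T_1$ is comparable to $|y|$. Writing $R_h$ for its value on the horizon, we have

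$$-\Delta R^{3-m}=(m-3)\big(1+(m-3)(R_h/R)^{m-2}\big)R^{1-m}.\tag{B.1}$$

By Kato's inequality and the maximum principle, $\nabla^*\nabla$ is an isomorphism between the spaces in (B). The curvature is $O(R^{-m})$, so it is a compact perturbation, and it suffices to show that $P$ is injective. On components with a $z$ index, $P=\nabla^*\nabla$.

Let then $w=O(|y|^{3-m})$ be an invariant tensor on $\mathcal T$ with $Pw=0$. Since $\beta Pw=\nabla^*\nabla\beta w$, we have $\beta w=0$. By (2.4), $w$ solves the linearized equations (3.5).

The double of the static slice is $\mathbb R^m\setminus\{0\}$, and its reflection is the inversion $\iota(y)=y/|y|^2$. We use the metrics $h_\pm$ of section 4, with $m$ in place of $n$, and put $u=(1-N)/(1+N)$. On the background, $u=|y|^{2-m}$, $h_+=dy^2$ and $h_-=\iota^*h_+=|y|^{-4}dy^2$.

Let $\kappa$, $T$ and $\dot u$ be the variations of $h_+$, $\mathrm{Ric}(h_+)$ and $u$. Linearizing (4.1), the condition $\mathrm{Scal}(h_+)=0$ and the relation $h_-=u^{4/(m-2)}h_+$ gives

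$$\operatorname{tr}T=0,\qquad T=u^2\,\iota^*T,\qquad\iota^*\kappa=|y|^{-4}\Big(\kappa+\frac4{m-2}\,\frac{\dot u}u\,dy^2\Big).\tag{B.2}$$

At infinity, $\kappa$ and $\dot u$ are $O(|y|^{3-m})$. Hence $\kappa=O(|y|^{-1})$ at the origin, with corresponding bounds on derivatives. Since $m\ge5$, it follows that $\nabla\kappa\in L^2(\mathbb R^m)$, and that $T$ is the linearized Ricci tensor of $\kappa$ as a distribution on all of $\mathbb R^m$.

For $t>0$ define

$$I(t)=\int_{\mathbb R^m}T_{ij}(y)\,\kappa_{ij}(ty)\,dy .$$

Being traceless, $T$ is also the linearized Einstein tensor of $\kappa$. That operator is symmetric, of second order and has constant coefficients, so $I(t)=t^{2-m}I(1/t)$.

Now change variables by $\iota$ and use (B.2). The pure trace term drops out, the dilation by $t$ becomes the dilation by $1/t$, and the powers of $|y|$ combine to $|y|^{(2m-4)-4+8-2m}=1$. Thus $I(t)=I(1/t)$. The two relations give $I(t)=0$ for $t\neq1$, and by continuity $I(1)=0$.

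Let $\hat\kappa^\perp$ be the part of the Fourier transform of $\kappa$ transverse to the momentum $\omega$. Then

$$2\hat T=|\omega|^2\hat\kappa^\perp+(\operatorname{tr}\hat\kappa^\perp)\,\omega\otimes\omega .$$

The condition $\operatorname{tr}T=0$ gives $\operatorname{tr}\hat\kappa^\perp=0$, and so $0=I(1)=\frac12\int|\omega|^2|\hat\kappa^\perp|^2$. Hence the linearized curvature of $\kappa$ vanishes, and $\kappa=\mathcal L_Ydy^2$ on the simply connected set $\mathbb R^m\setminus\{0\}$.

By averaging we may take $Y$ to be $K$-invariant. Since $\partial^2Y=O(|y|^{2-m})$, after subtracting a rotation $Y$ tends to a constant vector at infinity. This vector is fixed by $K$, so it is zero.

Subtract the Lie derivative along $Y$ from the perturbation. What remains leaves $h_+$ unchanged and rescales $h_-$ conformally, through $\sigma=(\dot u-Yu)/u$. The linearized Ricci tensor of $h_-$ vanishes, so the Hessian of $\sigma$ in $h_-$ is zero. Thus $\sigma$ is an affine function of $y/|y|^2$, and by $K$-invariance it is a constant.

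A constant $\sigma$ is a variation of the mass. It changes $|dN|^2$ at $|y|=1$ by the relative amount $-2\sigma/(m-2)$. The Lie derivative does not change $|dN|^2$ there, since $|dN|^2$ is constant along the horizon and even across it. Nor does $w$ change it, since smoothness on $\mathcal T$ fixes $|dN|$ in terms of the period of $\tau$. Hence $\sigma=0$, and $w=\mathcal L_Yg_T$ outside the horizon.

Finally, $\beta w=0$ gives $\nabla^*\nabla Y=0$. So $|Y|^2$ is bounded and subharmonic outside the horizon, and tends to zero at infinity. The function $\log N$ is harmonic for $g_T$, and tends to $-\infty$ at the horizon and to 0 at infinity. The maximum principle gives $|Y|^2+\theta\log N\le0$ for every $\theta>0$. Therefore $Y=0$ and $w=0$, which proves (B).
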